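\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\eps}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\GG}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\LS}{\mathfrak s}
\newcommand{\zz}{\mathfrak z}
\newcommand{\YY}{\mathcal Y}

\begin{document}

\title[Unipotent Radicals and the Cayley Transform]
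{Integration over Unipotent Radicals via the Cayley Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=MN$ be the stabilizer of an isotropic subspace $W$ in an orthogonal or
symplectic group over a local field, so that $M\cong\GL(W)\times\Isom(X)$.
For $\dim W$ even and at most $\dim X$, Mitra and Spallone proved a Weyl-type
integration formula for the action of $M$ on $N$. We give a short proof, with
the same normalization of measures. We fibre $N$ over $\Hom(X,W)$, where almost
every point has an open orbit, and parametrize the fibre by a Cayley transform.
The two types of group are treated at once, and no root vectors are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a local field whose characteristic is not two, and let $(V,\Phi)$ be
a finite dimensional orthogonal or symplectic space over $F$. Write
$V=W\oplus X\oplus W'$, where $W$ and $W'$ are totally isotropic of dimension
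$k$, their sum is nondegenerate, and $X$ is its orthogonal complement. The
isometries preserving $W$ form a parabolic subgroup $P=MN$, and
$M\cong G\times H$ with $G=\GL(W)$ and $H=\Isom(X)$. Throughout, $k$ is even
and $k\leq\dim X$. Our aim is a short proof of the formula of Mitra and
Spallone \cite[Theorem 1]{MS13}, which expresses an integral over $N$ in terms
of integrals over $\Ad(M)$-orbits.

The orbits in general position are parametrized by tori. An $F$-torus $S$ in
$H$ is a \emph{maximal $k$-torus} if it has dimension $k/2$ and
$\rank(s-1)\leq k$ for all its $\overline F$-points $s$. Given such an $S$, let
$E\subseteq X$ be its fixed space, $Y$ the orthogonal complement of $E$ in $X$,
and $H_Y=\Isom(Y)$. Choose any linear isomorphism $\iota:Y\to W$. It identifies
$H_Y$ with the fixed points of an involution $\theta$ of $G$. It also attaches
to almost every $\gm\in S$ an element
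$\gm_G=\iota(\gm|_Y-1)^{-1}\iota^{-1}$ of $G$, and an element $n_S(\gm)$ of $N$
which is fixed by a copy $\Delta_S\subseteq M$ of the centralizer $Z_H(S)$.
Put $W_H(S)=N_H(S)/Z_H(S)$, and let $d_mn$ be the $\Ad(M)$-invariant measure
\eqref{dmn} on $N$.

\begin{thm}[Mitra--Spallone]\label{main}
For every $f\in L^1(N,d_mn)$,
\begin{equation*}
\int_N f(n)\,d_mn=\sum_S|W_H(S)|^{-1}\int_S J(\gm)
\int_{M/\Delta_S}f(\Ad(m)n_S(\gm))\,\frac{dm}{dz}\,d\gm,
\end{equation*}
where $S$ runs over the $H$-conjugacy classes of maximal $k$-tori, and
\begin{equation*}
J(\gm)=|D_{H_Y}(\gm)|^{\half}\,|D_G^\theta(\gm_G)|^{\half}\,
|\det(\gm-1;Y)|^{\half\dim E}.
\end{equation*}
\end{thm}

The group $\Delta_S$ and its measure $dz$, the element $n_S(\gm)$, and the two
discriminants are given in Definitions \ref{def-measure}, \ref{def-section} and
\ref{def-disc}. In \cite{MS13} our $Y$ and $H_Y$ are called $E^\circ$ and $H^E$.

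The subject begins with the norm map of Shahidi \cite{S95} and
Goldberg--Shahidi \cite{GS98}, which takes $\Ad(M)$-orbits in an open part of
$N$ to conjugacy classes in $H$. Integration formulas were found for $\dim X=k$
in \cite{GS98} and \cite{IFS}, and for $\dim X=k+1$ in \cite{GSIII}; Li
\cite{Li} gives a basis-free account of the norm when $\dim X=k$. The proof in
\cite{MS13} studies the map $M/\Delta_S\times S\dashrightarrow N$ directly. It
establishes density by Steinberg's method, finds the image and fibres of the
map, compares tangent spaces through four exact sequences, and computes the
Jacobian on root vectors, distinguishing the orthogonal from the symplectic
case. The expanded version \cite{MS18} keeps this plan, and covers unitary
groups and the orthogonal case with $k$ odd as well. Its introduction reports
related work of Yu and Wang on the orbits, and an equivalent formula for
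quasisplit groups obtained independently by Xiaoxiang Yu. I have not seen those
two papers, so comparisons here are with \cite{MS13} and \cite{MS18}.

The simplification comes from leaving the tori until the end. We first project
$N$ to $\Hom(X,W)$, where the open $M$-orbits have full measure. The fibre over
a point of an open orbit is an affine space. The Cayley transform
$y\mapsto(y-1)^{-1}$ identifies almost all of it with an open subset of $H_Y$,
on which the stabilizer of the point acts by ordinary conjugation. The Jacobian
of this transform is a determinant on $\Lambda^2Y$ or $\Sym^2Y$. What remains is
the usual Weyl formula for $H_Y$, whose brief proof we include.

The ingredients have known sources. The Cayley parametrization and its volume
element are classical (\cite{Weyl}, \cite{Hua}), and Shahidi \cite{S00} used
open $M$-orbits to integrate over abelian unipotent radicals. The formulas for
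$n_S$ and $\Delta_S$ and the relation $1+a+a^*=0$ below are from \cite{MS13},
and the indexing by pairs $(Y,S)$ is from \cite{MS18}. Proposition \ref{disc} is
the identity that \cite{MS13} quotes from \cite{IFS}. We prove everything that
we take from these papers.

The paper is arranged as follows. Section \ref{Prelim} sets up coordinates on
$N$ and describes the maximal $k$-tori. Section \ref{Orbits} treats the base of
the fibration and fixes the measures, and Section \ref{Cayley} treats the fibre.
Section \ref{Discs} compares the two discriminants. In Section \ref{Formulas} we
obtain an integration formula without tori and deduce Theorem \ref{main}.

\section{Preliminaries}\label{Prelim}

\subsection{Notation}
Put $\eps=1$ if $\Phi$ is symmetric and $\eps=-1$ if it is alternating. The
adjoint of $T\in\End(V)$ is defined by $\Phi(T^*u,v)=\Phi(u,Tv)$. To form the
adjoint of a map between summands of $V$, we extend it by zero.

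Let $\YY$ be the set of nondegenerate $k$-dimensional subspaces of $X$. It is
nonempty by our assumptions on $k$. For $Y\in\YY$, the letter $E$ always denotes
the orthogonal complement of $Y$ in $X$. The stabilizer of $Y$ in $H$ is
$H_Y\times H_E$, where $H_Y=\Isom(Y)$ and $H_E=\Isom(E)$. For $y\in H_Y$, the
determinant and inverse of $y-1$ are taken on $Y$. Lie algebras are written in
Fraktur, so $\hh_Y=\{Z\in\End(Y)\mid Z^*=-Z\}$. We also put
\begin{equation*}
\zz=\{\beta\in\Hom(W',W)\mid\beta^*=-\beta\}.
\end{equation*}

\begin{lemma}\label{det}
For $g\in G$, the map $\beta\mapsto g\beta g^*$ has determinant
$(\det g)^{k-\eps}$ on $\zz$. For $Y\in\YY$ and $a\in\GL(Y)$, the map
$Z\mapsto a^*Za$ has determinant $(\det a)^{k-\eps}$ on $\hh_Y$.
\end{lemma}

\begin{proof}
Use $\Phi$ to identify $\Hom(W',W)$ with $W\otimes W$ and $\End(Y)$ with
$Y\otimes Y$. The two maps become $\Lambda^2g$ and $\Lambda^2a^*$ if $\eps=1$,
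and $\Sym^2g$ and $\Sym^2a^*$ if $\eps=-1$. Finally $\det a^*=\det a$.
\end{proof}

We identify Haar measures on a Lie group over $F$ with Haar measures on its Lie
algebra; on the zero space, such a measure is a positive number. This is
compatible with quotient measures, and all our groups are unimodular. From
analysis we need the inverse function theorem, change of variables, Tonelli's
theorem, and integration in stages over homogeneous spaces. We also use that a
nonzero regular function on an affine space or a torus vanishes only on a null
set of $F$-points.

\subsection{Coordinates on $N$}
The elements of $N$ are the maps $n(\xi,\eta)=1+\xi-\xi^*+\eta$, with
$\xi\in\Hom(X,W)$ and $\eta\in\Hom(W',W)$, that satisfy $n^*n=1$. This condition
reads
\begin{equation}\label{N}
\eta+\eta^*+\xi\xi^*=0,
\end{equation}
and says that $\beta=\eta+\half\xi\xi^*$ lies in $\zz$. Thus $(\xi,\beta)$ are
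coordinates identifying $N$ with $\nn=\Hom(X,W)\oplus\zz$. A translation of $N$
adds a constant to $\xi$ and a function of $\xi$ to $\beta$, so a Haar measure
$dn$ on $\nn$ is also one on $N$.

Let $m(g,h)$ be the element of $M$ acting as $g$ on $W$ and as $h$ on $X$.
Conjugation by it sends $\xi$, $\eta$, $\beta$ to $g\xi h^{-1}$, $g\eta g^*$,
$g\beta g^*$. Since $\det h=\pm1$, Lemma \ref{det} shows that it multiplies
volumes in $N$ by $|\det g|^{2\rho}$, where $2\rho=\dim X+k-\eps$. Fix bases of
$W$ and $W'$, so that $\det\eta$ is defined. Then
\begin{equation}\label{dmn}
d_mn=|\det\eta|^{-\rho}\,dn
\end{equation}
is an $\Ad(M)$-invariant measure, carried by the set where $\det\eta\neq0$. We
fix $dn$, and a Haar measure $dm$ on $M$, once and for all.

\subsection{Maximal $k$-tori}
Let $Y\in\YY$ and let $S$ be a maximal $F$-torus of $H_Y$. Over a separable
closure of $F$, the space $Y$ has a basis of hyperbolic pairs in which $S$
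consists of all matrices
\begin{equation}\label{diag}
\diag(t_1,t_1^{-1},\ldots,t_{k/2},t_{k/2}^{-1}).
\end{equation}
The commutant $\cc$ of $S$ in $\End(Y)$ becomes the algebra of diagonal
matrices. Hence $\cc\cap H_Y=S$ and $\cc\cap\hh_Y=\LS$.

\begin{lemma}\label{tori}
The maximal $k$-tori are exactly the maximal $F$-tori of the groups $H_Y$,
$Y\in\YY$. Each $H$-conjugacy class of them occurs once if $Y$ runs over
representatives for $H\backslash\YY$, and $S$ over representatives for the
$H_Y$-conjugacy classes in $H_Y$. Moreover $Z_H(S)=S\times H_E$ and
$W_H(S)=N_{H_Y}(S)/S$.
\end{lemma}

\begin{proof}
Let $S$ be a maximal $k$-torus. Two of its weight spaces in $X$ are orthogonal
unless the weights are mutually inverse. So its fixed space $E$ is
nondegenerate, and the complement $Y$ is the sum of the nontrivial weight
spaces. A general point $s$ of $S$ has $\rank(s-1)=\dim Y$, whence
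$\dim Y\leq k$. But $H_Y$ contains a torus of dimension $k/2$, so $\dim Y=k$ and
$S$ is maximal in $H_Y$. The converse is clear from \eqref{diag}.

Since $S$ determines $Y$, an element of $H$ conjugating one maximal torus of
$H_Y$ to another lies in $H_Y\times H_E$. This gives the remaining assertions.
\end{proof}

\section{Open Orbits in $\Hom(X,W)$}\label{Orbits}

\subsection{Orbits and Stabilizers}
Let $\Omega$ be the set of $\xi\in\Hom(X,W)$ with $\det\xi\xi^*\neq0$. The image
$Y$ of $\xi^*$ is the orthogonal complement of $E=\ker\xi$, so $\xi\in\Omega$ if
and only if $Y\in\YY$. Thus a point of $\Omega$ amounts to a subspace $Y\in\YY$
together with an isomorphism $\iota=\xi|_Y:Y\to W$. In particular $\Omega$ is
nonempty, and so its complement is null. As $G$ permutes the isomorphisms
$\iota$ transitively, $\xi\mapsto Y$ induces a bijection
\begin{equation}\label{orbits}
M\backslash\Omega\longrightarrow H\backslash\YY.
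\end{equation}

Fix $\xi\in\Omega$. For $y\in H_Y$ and $e\in H_E$, put
$\Delta(ye)=m(\iota y\iota^{-1},ye)$, and let $\Delta_Y=\Delta(H_Y\times H_E)$.

\begin{prop}\label{open}
The map $m(g,h)\mapsto g\xi h^{-1}$ induces an analytic isomorphism from
$M/\Delta_Y$ onto an open subset of $\Hom(X,W)$.
\end{prop}

\begin{proof}
We have $g\xi=\xi h$ if and only if $h$ preserves $E$ and
$g=\iota h|_Y\iota^{-1}$. So the stabilizer of $\xi$ is $\Delta_Y$. In the same
way, the differential $(A,B)\mapsto A\xi-\xi B$ on $\mm=\GG\oplus\hh$ has kernel
$\Lie(\Delta_Y)$. It is also surjective. Indeed the maps $A\xi$ are all the maps
vanishing on $E$. For $C\in\Hom(E,Y)$, the element $B=C^*-C$ of $\hh$ gives
$-\xi B=\xi C$, and these are all the maps vanishing on $Y$. Now apply the
inverse function theorem and equivariance.
\end{proof}

\subsection{Normalization of Measures}
Define
\begin{equation*}
\lambda_\xi:\mm\to\nn,\qquad\lambda_\xi(A,B)=(A\xi-\xi B,\ \xi B\xi^*).
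\end{equation*}
Its first component is the surjection just considered, with kernel
$\Lie(\Delta_Y)\cong\hh_Y\oplus\hh_E$. On this kernel, the second component
kills $\hh_E$ and restricts to the isomorphism $Z\mapsto\xi Z\xi^*$ from $\hh_Y$
to $\zz$. So $\lambda_\xi$ induces an isomorphism $\mm/\hh_E\to\nn$. It is block
triangular, with diagonal blocks
\begin{equation}\label{blocks}
\mm/\Lie(\Delta_Y)\xrightarrow{\ \sim\ }\Hom(X,W)
\qquad\text{and}\qquad\hh_Y\xrightarrow{\ \sim\ }\zz.
\end{equation}

\begin{defn}\label{def-measure}
Let $de$ be the Haar measure on $H_E$ for which $\lambda_\xi$ carries $dm/de$ to
$|\det\xi\xi^*|^{-\rho}dn$. For a maximal torus $S$ of $H_Y$ with any Haar
measure $d\gm$, put $\Delta_S=\Delta(S\times H_E)$ and give it the measure
$dz=d\gm\,de$.
\end{defn}

\noindent{\bf Remark:} This is the normalization of \cite{MS13}. There $d_mn$ is
written as $|\det(\eta(\xi\xi^*)^{-1})|^{-\rho}$ times a Haar measure, with
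$\xi$ our fixed point, so that Haar measure is our $|\det\xi\xi^*|^{-\rho}dn$.
The forms in \cite[\S8.5]{MS13} are chosen so that $dz=d\gm\,de$ and so that
\begin{equation*}
\mm/\hh_E\to\nn,\qquad(A,B)\mapsto(A\xi-\xi BP_E,\ \xi B\xi^*)
\end{equation*}
preserves measures, where $P_E$ is the orthogonal projection to $E$. This map is
$\lambda_\xi$ composed with the shear $(A,B)\mapsto(A+\xi B\iota^{-1},B)$, which
has determinant one. We solve the relation for $de$ so that a single measure on
$N$ serves for all $S$.

\section{The Cayley Transform}\label{Cayley}

We keep $\xi\in\Omega$ fixed and turn to the fibre of $N$ above it.

\begin{defn}\label{def-section}
Let $H_Y'=\{y\in H_Y\mid\det(y-1)\neq0\}$. For $y\in H_Y'$, put
\begin{equation*}
n_\xi(y)=n\bigl(\xi,\ \xi(y-1)^{-1}\xi^*\bigr).
\end{equation*}
If $S$ is a maximal torus of $H_Y$, then $n_S$ is the restriction of $n_\xi$ to
$S\cap H_Y'$, a subset of full measure in $S$.
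\end{defn}

Directly from the definitions,
\begin{equation}\label{equiv}
\Ad(\Delta(xe))\,n_\xi(y)=n_\xi(xyx^{-1})\qquad(x\in H_Y,\ e\in H_E).
\end{equation}

\begin{prop}\label{cayley}
The map $n_\xi$ is an isomorphism of varieties from $H_Y'$ onto
$\{n(\xi,\eta)\in N\mid\det\eta\neq0\}$. If Haar measures $dy$ on $H_Y$ and
$d\beta$ on $\zz$ correspond under \eqref{blocks}, then in this parametrization
\begin{equation*}
d\beta=|\det(y-1)|^{\eps-k}\,dy.
\end{equation*}
\end{prop}

\begin{proof}
Every $\eta\in\Hom(W',W)$ equals $\xi a\xi^*$ for a unique $a\in\End(Y)$, and
\eqref{N} becomes $1+a+a^*=0$. Suppose that $\eta$, or equivalently $a$, is
invertible. Put $y=1+a^{-1}$, so that $a=(y-1)^{-1}$. Since $ya=1+a$, we have
\begin{equation*}
a^*(y^*y-1)a=1+a+a^*.
\end{equation*}
So \eqref{N} holds exactly when $y$ is an isometry, which proves the first
statement. In that case $ay=1+a=-a^*$. The derivative of $y\mapsto(y-1)^{-1}$
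along the tangent vector $yZ$, for $Z\in\hh_Y$, is therefore $-ayZa=a^*Za$. The
second statement now follows from Lemma \ref{det}.
\end{proof}

\noindent{\bf Remark:} The inverse map $n(\xi,\eta)\mapsto y$ is the restriction
to this fibre of the Goldberg--Shahidi norm $1+\xi^*\eta^{-1}\xi$.

\section{Discriminants}\label{Discs}

Let $\xi\in\Omega$, let $S$ be a maximal torus of $H_Y$, and let
$\gm\in S\cap H_Y'$. In this section we identify $G$ with $\GL(Y)$ through
$\iota$. Then $\gm_G=(\gm-1)^{-1}$, the involution $\theta$ is
$g\mapsto(g^*)^{-1}$, and $\cc$ is the Lie algebra of $Z_G(S)$.

\begin{defn}\label{def-disc}
Put
\begin{equation*}
D_{H_Y}(\gm)=\det(\Ad(\gm)-1;\hh_Y/\LS),\qquad
D_G^\theta(\gm_G)=\det(\Ad(\gm_G)\circ d\theta-1;\GG/\cc).
\end{equation*}
\end{defn}

By Lemma \ref{det}, $\Ad(\gm)$ has determinant one on $\hh_Y$. Hence
$|D_{H_Y}(\gm^{-1})|=|D_{H_Y}(\gm)|$.

\begin{prop}\label{disc}
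We have $|D_G^\theta(\gm_G)|=|\det(\gm-1)|^{\eps}\,|D_{H_Y}(\gm)|$. Consequently
\begin{equation}\label{J}
J(\gm)=|D_{H_Y}(\gm)|\,|\det(\gm-1)|^{\half(\dim E+\eps)}.
\end{equation}
\end{prop}

\begin{proof}
Write $a=\gm_G$, and recall that $a^*=-1-a=-a\gm$. The operator
$1-\Ad(a)\circ d\theta$ sends $A$ to $L(A)a^{-1}$, where $L(A)=Aa+aA^*$. Both
$L$ and right multiplication by $a^{-1}$ preserve $\cc$, and the latter has
determinant $(\det a)^{1-k}$ on $\GG/\cc$.

Since $L(A)+L(A)^*=-(A+A^*)$, the map $L$ preserves $\hh_Y$ and acts as $-1$ on
$\GG/\hh_Y$. Up to sign, its determinant on $\GG/\cc$ is thus its determinant on
$(\hh_Y+\cc)/\cc=\hh_Y/\LS$. For $Z\in\hh_Y$,
\begin{equation*}
L(Z)=Za-aZ=a(\gm Z-Z\gm)a=a^*(\gm^{-1}Z\gm-Z)a.
\end{equation*}
The map $Z\mapsto a^*Za$ has determinant $(\det a)^{k-\eps}$ on $\hh_Y$. On
$\LS$ its eigenvalues are $(t_i-1)^{-1}(t_i^{-1}-1)^{-1}$, in the notation of
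\eqref{diag}, and their product is $\det a$. Altogether,
\begin{equation*}
|D_G^\theta(\gm_G)|=|\det a|^{(1-k)+(k-\eps)-1}\,|D_{H_Y}(\gm^{-1})|
=|\det a|^{-\eps}\,|D_{H_Y}(\gm)|.\qedhere
\end{equation*}
\end{proof}

\noindent{\bf Remark:} The definition of $D_G^\theta$ is not written out in
\cite{MS13}. We divide by $\cc$, as in \cite{KS}, and then \eqref{J} is exactly
the last displayed identity of \cite{MS13}. Some authors divide by $\LS$
instead (see \cite{Li}). That multiplies $|D_G^\theta|$ by the constant
$|2|^{k/2}$, and Theorem \ref{main} then holds with $dz$ multiplied by
$|2|^{k/4}$.

\section{The Integration Formulas}\label{Formulas}

\subsection{A Formula without Tori}
For $\xi\in\Omega$, let $N_\xi$ be the set of $n(\xi',\eta)\in N$ with $\xi'$ in
the $M$-orbit of $\xi$. Choose a Haar measure $dy$ on $H_Y$, and give
$M/\Delta_Y$ the measure $d\dot m=dm/(dy\,de)$.

\begin{prop}\label{notori}
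For every Borel function $f\geq0$ on $N$,
\begin{equation*}
\int_{N_\xi}f(n)\,d_mn=\int_{M/\Delta_Y}\int_{H_Y'}f(\Ad(m)n_\xi(y))\,
|\det(y-1)|^{\half(\dim E+\eps)}\,dy\,d\dot m.
\end{equation*}
\end{prop}

\begin{proof}
Transport $d\dot m$ and $dy$ by \eqref{blocks} to Haar measures $d\xi'$ on
$\Hom(X,W)$ and $d\beta$ on $\zz$. Definition \ref{def-measure} says that
$d\beta\,d\xi'=|\det\xi\xi^*|^{-\rho}dn$. Thus
\begin{equation*}
d_mn=\left|\frac{\det\eta}{\det\xi\xi^*}\right|^{-\rho}d\beta\,d\xi'.
\end{equation*}
Integrate first in $\beta$ and then in $\xi'$. By Proposition \ref{open} we may
put $\xi'=g\xi h^{-1}$ with $m=m(g,h)\in M/\Delta_Y$. Then
$d\xi'=|\det g|^{\dim X}d\dot m$: this holds at the base point by the choice of
$d\xi'$, and elsewhere by equivariance. In the inner integral replace $\beta$ by
$g\beta g^*$. The point of integration becomes $\Ad(m)n(\xi,\eta)$, where now
$\eta=\beta-\half\xi\xi^*$. The measure $d\beta$ gains a factor
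$|\det g|^{k-\eps}$, and the density gains a factor $|\det g|^{-2\rho}$. The
three powers of $|\det g|$ cancel, leaving
\begin{equation*}
\int_{M/\Delta_Y}\int_{\zz}f(\Ad(m)n(\xi,\eta))
\left|\frac{\det\eta}{\det\xi\xi^*}\right|^{-\rho}d\beta\,d\dot m.
\end{equation*}
Finally substitute $n(\xi,\eta)=n_\xi(y)$, using Proposition \ref{cayley}. Here
$\det\eta/\det\xi\xi^*=\det(y-1)^{-1}$, so the exponent of $|\det(y-1)|$ is
$\rho+\eps-k=\half(\dim E+\eps)$.
\end{proof}

\subsection{Weyl's Formula for $H_Y$}
The next statement is classical. We recall the standard argument, since $H_Y$
may be disconnected and $F$ may have positive characteristic.

\begin{lemma}\label{weyl}
For every Borel function $\varphi\geq0$ on $H_Y'$,
\begin{equation*}
\int_{H_Y'}\varphi(y)\,dy=\sum_S|N_{H_Y}(S)/S|^{-1}\int_S|D_{H_Y}(\gm)|
\int_{H_Y/S}\varphi(x\gm x^{-1})\,d\dot x\,d\gm.
\end{equation*}
Here $d\dot x=dy/d\gm$, and $S$ runs over the $H_Y$-conjugacy classes of maximal
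$F$-tori of $H_Y$, of which there are at most countably many.
\end{lemma}

\begin{proof}
Call $y\in H_Y$ generic if it has $k$ distinct eigenvalues on $Y$, none equal to
$\pm1$. This is a nonempty Zariski open condition on each $S$, and on $H_Y'$,
which is an open subvariety of an affine space by Proposition \ref{cayley}. So
it holds almost everywhere on each of them. The eigenlines of a generic $y$ are
defined over a separable extension and form hyperbolic pairs. Its centralizer is
therefore a maximal $F$-torus, the only one containing $y$.

It follows that the maps $(x,\gm)\mapsto x\gm x^{-1}$, for $x\in H_Y/S$ and
generic $\gm\in S$, have images partitioning the generic set, and that their
nonempty fibres have $|N_{H_Y}(S)/S|$ points. The differential at $(1,\gm)$,
translated to the identity, is $(B,Z)\mapsto(\Ad(\gm^{-1})-1)B+Z$ on
$\hh_Y/\LS\oplus\LS$. By equivariance the Jacobian at $(x,\gm)$ is
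$|D_{H_Y}(\gm)|$. This is nonzero, as $\Ad(\gm)$ is semisimple with fixed space
$\LS$. So the images are open, hence countable in number, and change of
variables gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first check that the term indexed by $S$ depends only on its conjugacy class.
It is independent of $d\gm$, because $dz=d\gm\,de$. Any other choice of the pair
$(S,\xi)$ has the form $(hSh^{-1},g\xi h^{-1})$. Conjugation by $m_0=m(g,h)$
preserves $dm$, and carries $\Delta_S$, $n_S$, $J$, $\lambda_\xi$ and
$|\det\xi\xi^*|^{-\rho}dn$ to their counterparts for the new pair. It therefore
does the same for $de$. The new term is thus the old one with $m$ replaced by
$m_0m$ in the inner integral, and the two are equal.

Now let $f\geq0$ be a Borel function. The orbits in $\Omega$ are open, hence
countable in number, and the corresponding sets $N_\xi$ partition $N$ up to a
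null set. For each of them, apply Lemma \ref{weyl} to the inner integral of
Proposition \ref{notori}. By \eqref{equiv}, \eqref{J} and Tonelli's theorem,
$\int_{N_\xi}f(n)\,d_mn$ equals
\begin{equation*}
\sum_{S\subseteq H_Y}|N_{H_Y}(S)/S|^{-1}\int_SJ(\gm)
\int_{M/\Delta_Y}\int_{H_Y/S}f\bigl(\Ad(m\Delta(x))n_S(\gm)\bigr)
\,d\dot x\,d\dot m\,d\gm.
\end{equation*}
Since $\Delta$ identifies $H_Y/S$ with $\Delta_Y/\Delta_S$, the two inner
integrals combine into the integral over $M/\Delta_S$ with respect to $dm/dz$.
Sum over the orbits in $\Omega$. By \eqref{orbits} and Lemma \ref{tori}, each
$H$-conjugacy class of maximal $k$-tori occurs exactly once, with coefficient
$|W_H(S)|^{-1}$. This proves the formula for $f\geq0$, as an identity in
$[0,\infty]$.

In particular the right-hand side is unaffected by changing $f$ on a null set.
For $f\in L^1(N,d_mn)$, the formula for $|f|$ gives absolute convergence, and
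the theorem follows by linearity. \qed

\end{document}
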